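\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Equilateral sets and Euclidean summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
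Petty conjectured that every $d$-dimensional normed space contains $d+1$ equidistant points.
Swanepoel and Villa conjectured that it contains a maximal equilateral set with at most $d+1$ points.
We prove that both conjectures become true, for every norm, after a Euclidean summand of polynomial dimension is added:
if $Y$ is any $k$-dimensional normed space, $1\leq q<\infty$ and $n\geq(2k)^{C(q)}$, then $\ell_2^n\oplus_q Y$ has a maximal equilateral set of exactly $n+k+1$ points.
The proof extracts an eigenvalue of multiplicity $k$ from the translation invariance of a free energy on $Y$.
By a separate topological argument we prove Petty's conjecture for all $1$-unconditional norms on $\R^d$ when $d$ is a Mersenne prime.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}
All normed spaces below are real and finite-dimensional.
The Euclidean norm and inner product are written $\abs{\cdot}$ and $\ip{\cdot}{\cdot}$, and $\ell_2^n=(\R^n,\abs{\cdot})$.
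The space $X\oplus_q Y$ is $X\times Y$ with the norm $(\norm{x}^q+\norm{y}^q)^{1/q}$.
For a matrix $A$, the symbols $\norm{A}$ and $\norm{A}_{\mathrm{HS}}$ denote the Euclidean operator norm and the Hilbert--Schmidt norm.
The vector with all coordinates equal to $1$ is $\one$.

\begin{definition}
A set in a normed space $X$ is \emph{equilateral} if all its pairs of distinct points are at the same distance, and it is \emph{maximal} if no point can be added without destroying this property.
Let $e(X)$ be the largest size of an equilateral set in $X$, and $m(X)$ the smallest size of a maximal one.
\end{definition}

Both numbers equal $d+1$ for $\ell_2^d$.
Two conjectures assert that
\begin{equation}\label{eq:conj}
m(X)\leq \dim X+1\leq e(X)
\end{equation}
for every $X$.
The right-hand inequality was conjectured by Petty \cite{Petty}, who proved it in dimension~$3$.
Makeev \cite{Makeev} settled dimension~$4$.
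Dimension~$5$ was settled recently by Chalmers and, independently, by Yang (see \cite{Yang}).
In higher dimensions the inequality is known near $\ell_2^d$ (Brass \cite{Brass}, Dekster \cite{Dekster}) and near $\ell_\infty^d$ (Swanepoel and Villa \cite{SV2008}, who deduced that always $e(X)\geq\exp(c\sqrt{\log d})$).
It also holds for permutation-invariant and Musielak--Orlicz norms (Kobos \cite{Kobos}), and for polytopal unit balls with at most $(4/3-o(1))d$ pairs of facets (Frankl \cite{Frankl}).
The survey \cite{Survey} has more background.

The left-hand inequality is the conjecture of Swanepoel and Villa \cite{SV2013}.
They verified it for the spaces $\ell_p^d$, and for spaces close to $\ell_p^d$ when $1<p\leq\infty$.
Their main theorem concerns sums with an arbitrary space $Y$: if $1\leq p<2$ and $1\leq q<\infty$, then $m(\ell_p^n\oplus_q Y)$ is bounded in terms of $p$ once $n$ is large.
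That construction rests on a strict inequality which disappears at $p=2$.

Our main result establishes both halves of \eqref{eq:conj} at $p=2$, by means of a single set and with no hypothesis on the norm of $Y$.

\begin{theorem}\label{thm:main}
For each $q\in[1,\infty)$ there is a constant $C=C(q)$ with the following property.
If $Y$ is a normed space of dimension $k\geq1$ and $n\geq(2k)^C$, then $X=\ell_2^n\oplus_q Y$ contains a maximal equilateral set of exactly $\dim X+1$ points.
In particular, $m(X)\leq\dim X+1\leq e(X)$.
\end{theorem}

So both conjectures hold for a family of $d$-dimensional spaces in which the norm is entirely arbitrary in $d^{\,c}$ of the dimensions.
Neither inequality can be improved, as is seen by taking $q=2$ and $Y$ Euclidean.
The case $q=2$ also gives the following.

\begin{corollary}
Every $k$-dimensional normed space $Y$ is a $1$-complemented subspace of a space $X$ that has dimension at most $(2k)^{C}$ and satisfies \eqref{eq:conj}, where $C$ is an absolute constant.
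If $Y$ is smooth or strictly convex, then $X$ can be chosen with the same property.
\end{corollary}

We describe the idea for $q=2$.
Points $y_1,\dots,y_{n+k+1}\in Y$ are the second components of a unit equilateral set in $\ell_2^n\oplus_2Y$ exactly when the matrix $(-\norm{y_i-y_j}^2)$, compressed to $\one^\perp$, has largest eigenvalue $1$ with multiplicity at least $k$.
Multiple eigenvalues usually come from symmetry, and a general norm has no linear isometries except $\pm I$.
It does, however, have $k$ independent translations.
We minimise a translation-invariant free energy over the probability measures on $Y$ (Section~\ref{section:energy}).
Its second variation is non-negative and vanishes on the $k$ infinitesimal translations; such null directions are known in physics as Goldstone modes.
This is the required statement about eigenvalues, for a continuous measure.
In Sections~\ref{section:gap} and~\ref{section:sampling} we show that it survives approximately in a sample of polynomial size.
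In Section~\ref{section:exact} we make it exact with Brouwer's theorem, a tool brought to this subject in \cite{Brass,Dekster}.
The same $k$ eigenvectors then prevent any further point from being added.

A different argument, given in Section~\ref{section:fields}, proves Petty's conjecture in certain dimensions for all \emph{absolute} (or $1$-unconditional) norms, that is, norms depending only on the moduli of the coordinates.

\begin{theorem}\label{thm:absolute}
Let $p$ be a prime.
Then $e(X)\geq\dim_\R X+1$ in each of the following cases:
\begin{enumerate}
\item $X$ is $\R^p$ with an absolute norm, and $p+1$ is a power of $2$;
\item $X$ is $\C^p$ with an absolute norm, and $2p+1$ is a prime power.
\end{enumerate}
\end{theorem}

We do not settle either conjecture for all spaces; that would correspond to $n=0$ in Theorem~\ref{thm:main}.
We have made no attempt to optimise the exponent $C$, and the following seems a natural intermediate goal.

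\begin{question}
Is there a constant $C$ such that $\ell_2^n\oplus_2Y$ satisfies \eqref{eq:conj} whenever $n\geq C\dim Y$?
\end{question}

\section{Minimising a free energy}\label{section:energy}
Fix $q\in[1,\infty)$.
By John's theorem we may assume that $Y=(\R^k,\norm{\cdot})$ with $\abs{y}\leq\norm{y}\leq\sqrt{k}\,\abs{y}$.

Until the end of Section~\ref{section:exact} we suppress factors that are polynomial in $k$.
Thus $a\lesssim b$ and $a=O(b)$ both mean that the absolute value or norm of $a$ is at most $(2k)^Cb$, where $C$ depends only on $q$.
An integer is \emph{large} if it is at least $(2k)^C$ for a suitable such $C$.
Put
\[ \fhi(y):=\norm{y}^q\quad\text{and}\quad\omega(y):=(1+\abs{y})^{q-1}. \]
The function $\fhi$ is even and convex, $\abs{\nabla\fhi}\lesssim\omega$ almost everywhere, and
\begin{equation}\label{eq:increment}
\abs{\fhi(z-y)-\fhi(z)}\lesssim\omega(z)(1+\abs{y})^q\quad\text{for all $y,z\in\R^k$.}
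\end{equation}

The functional in the next proof belongs to a class studied by McCann \cite{McCann}.
The existence of a minimiser is standard, and we include the argument for completeness.

\begin{lemma}\label{lemma:measure}
There is a probability measure $\mu$ on $\R^k$ with density $\rho=e^{-V}$ such that
\begin{enumerate}
\item $V$ is smooth and strictly convex, and differs from $W:=\fhi*\rho$ by a constant;
\item $\int(1+\abs{y})^{4q}\,d\mu\lesssim1$;
\item $\abs{\nabla V(z)}\lesssim\omega(z)$ for all $z$, and $\abs{\nabla V(z)}\geq\frac12\abs{z}^{q-1}$ if $\abs{z}\geq4k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For probability densities $\rho$ with $\int\fhi\rho<\infty$ let
\[ \mathcal{E}(\rho):=\int\rho\log\rho+\frac12\iint\fhi(x-y)\rho(x)\rho(y)\,dx\,dy. \]
This is invariant under translations.
If $\rho$ has mean $0$, then $\fhi*\rho\geq\fhi$ by Jensen's inequality.
Since the relative entropy $\KL$ is non-negative, it follows that $\mathcal{E}(\rho)\geq\frac14\int\fhi\rho-\log\int e^{-\fhi/4}$.
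Hence a minimising sequence with mean $0$ has bounded $q$th moments, and we may assume that it converges weakly to a probability measure.
Let $\sigma$ be the probability density proportional to $\exp(-\abs{y}^{1/2})$.
Up to a constant, $\int\rho\log\rho$ equals $\KL(\rho\,\|\,\sigma)-\int\abs{y}^{1/2}\rho$.
The last integral converges along the sequence by the moment bound, while relative entropy and the double integral are weakly lower semicontinuous.
So the limit has a density $\rho$ that minimises $\mathcal{E}$.
Translate it to have mean $0$, so that $W=\fhi*\rho\geq\fhi$.

Let $\rho'$ be the probability density proportional to $e^{-W}$.
Convexity of the entropy term gives
\[ \mathcal{E}((1-t)\rho+t\rho')\leq\mathcal{E}(\rho)-t\KL(\rho\,\|\,\rho')+\mathrm{const}\cdot t^2\quad\text{for $0\leq t\leq1$}, \]
so $\rho=\rho'$.
In particular $\rho$ is positive and decays exponentially.
From $\nabla V=\nabla\fhi*\rho$ and $\nabla\rho=-\rho\nabla V$ it follows by induction that $V$ is smooth, with derivatives of polynomial growth.
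For $z\neq z'$ the inequality $\fhi(z-y)+\fhi(z'-y)\geq2\fhi(\frac{z+z'}{2}-y)$ is strict when $y$ is near $\frac{z+z'}{2}$.
Thus $V$ is strictly convex, and (1) holds.

Integration by parts, followed by symmetrisation and Euler's identity, gives
\[ k=\int\ip{x}{\nabla V(x)}\,d\mu=\iint\ip{x}{\nabla\fhi(x-y)}\,d\mu\,d\mu=\frac q2\iint\fhi(x-y)\,d\mu\,d\mu. \]
Hence $W(0)=\int\fhi\,d\mu\leq\int W\,d\mu\leq2k$.
As $\mu$ is log-concave, Borell's lemma \cite{Borell} bounds the $L^{4q}(\mu)$-norm of $\norm{\cdot}$ by an absolute constant times $q$ times its $L^1(\mu)$-norm.
This proves (2), and the upper bound in (3) follows from $\nabla V=\nabla\fhi*\rho$.
Finally, if $\abs{z}\geq4k$, then
\[ \ip{\nabla V(z)}{z}\geq W(z)-W(0)\geq\abs{z}^q-2k\geq\tfrac12\abs{z}^q.\qedhere \]
\end{proof}

Let $J:=\int\nabla V\,\nabla V^\Tr d\mu$.
Then $\norm{J}\lesssim1$.
For each unit vector $a$ we have $\int\ip{a}{y}\ip{a}{\nabla V}\,d\mu=1$, so the Cauchy--Schwarz inequality gives $\norm{J^{-1}}\lesssim1$.
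Define
\[ s=(s_1,\dots,s_k):=J^{-1/2}\nabla V. \]
The functions $1,s_1,\dots,s_k$ are orthonormal in $L^2(\mu)$.
Since $\rho\nabla V=-\nabla\rho$ and $\fhi*\nabla\rho=\nabla V$, we obtain the identity on which the construction rests:
\begin{equation}\label{eq:modes}
\int\fhi(z-y)s(y)\,d\mu(y)=-s(z)\quad\text{for all $z\in\R^k$.}
\end{equation}
By Lemma~\ref{lemma:measure}(3),
\begin{equation}\label{eq:ssize}
\abs{s(z)}\lesssim\omega(z)\text{ for all $z$},\qquad\omega(z)\lesssim\abs{s(z)}\text{ if $\abs{z}\geq4k$.}
\end{equation}

\begin{lemma}\label{lemma:inverse}
There is an $r_0>0$ with $1/r_0\lesssim1$ and a continuous map $\zeta$, defined for $\abs{u}\leq r_0$, such that $s(\zeta(u))=u$ and $\abs{\zeta(u)}\leq4k$.
\end{lemma}
\begin{proof}
Let $r_0:=\frac14\norm{J}^{-1/2}$.
Since $W(z)\geq\abs{z}^q$, the strictly convex function $V(z)-\ip{J^{1/2}u}{z}$ is coercive.
It therefore has a unique critical point $\zeta(u)$.
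Lemma~\ref{lemma:measure}(3) gives $\abs{\zeta(u)}\leq4k$.
A bounded map with closed graph is continuous.
\end{proof}

\section{A spectral gap}\label{section:gap}
By \eqref{eq:modes}, the $s_a$ are eigenfunctions of the kernel $-\fhi(x-y)$ with eigenvalue $1$.
We now show that on functions of mean zero the rest of the spectrum stays well below $1$.
The proof is an infinitesimal, quantitative form of McCann's displacement convexity \cite{McCann}.

Let $Lu:=\rho^{-1}\dv(\rho\nabla u)$.
We use three known facts.
First, the functions $Lu$ with $u\in C_c^\infty(\R^k)$ are dense among the functions of mean zero in $L^2(\mu)$.
Second, they satisfy Bochner's identity
\begin{equation}\label{eq:bochner}
\int(Lu)^2\,d\mu=\int\Bigl(\norm{D^2u}_{\mathrm{HS}}^2+\ip{D^2V\,\nabla u}{\nabla u}\Bigr)d\mu.
\end{equation}
For both of these see \cite{CFM}.
Third, a log-concave probability measure $\mu$ satisfies the Poincar\'e inequality $\operatorname{Var}_\mu h\leq C_P\int\abs{\nabla h}^2d\mu$, with $C_P$ at most an absolute constant times $\int\abs{y}^2d\mu$ \cite{KLS,Bobkov}.
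In our case $C_P\lesssim1$.

\begin{proposition}\label{prop:gap}
There is a $\gamma\in(0,1)$ with $1/\gamma\lesssim1$ such that every $f\in L^2(\mu)$ orthogonal to $1,s_1,\dots,s_k$ satisfies
\[ -\iint\fhi(x-y)f(x)f(y)\,d\mu\,d\mu\leq(1-\gamma)\int f^2\,d\mu. \]
\end{proposition}
\begin{proof}
Write $\norm{\cdot}_2$ for the norm of $L^2(\mu)$, and consider the bounded quadratic form
\[ Q(f):=\norm{f}_2^2+\iint\fhi(x-y)f(x)f(y)\,d\mu\,d\mu. \]
By \eqref{eq:modes}, adding a linear combination of the $s_a$ to $f$ does not change $Q(f)$.

Let $f=Lu$ with $u\in C_c^\infty$, and put $v:=\nabla u$.
Suppose for the moment that $\fhi$ is smooth.
Integrating by parts in both variables, and using that $D^2\fhi$ is even and positive semidefinite, we get
\begin{align*}
\iint\fhi(x-y)f(x)f(y)\,d\mu\,d\mu&=-\iint\ip{D^2\fhi(x-y)v(x)}{v(y)}\,d\mu\,d\mu\\
&\geq-\iint\ip{D^2\fhi(x-y)v(x)}{v(x)}\,d\mu\,d\mu\\
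&=-\int\ip{D^2(\fhi*\rho)\,v}{v}\,d\mu.
\end{align*}
The inequality between the first and last expressions extends to our $\fhi$ by convolving $\fhi$ with even mollifiers, while $\rho$ is kept fixed.
Since $D^2(\fhi*\rho)=D^2V$, it combines with \eqref{eq:bochner} to give $Q(f)\geq\int\norm{D^2u}_{\mathrm{HS}}^2\,d\mu$.
With $\bar v:=\int v\,d\mu$, the Poincar\'e inequality then yields $\norm{v-\bar v}_2^2\lesssim Q(f)$.

Now let $f_1:=f+\ip{\bar v}{\nabla V}=\rho^{-1}\dv(\rho(v-\bar v))$.
Then $Q(f_1)=Q(f)$, and one integration by parts gives
\[ \norm{f_1}_2^2=Q(f)+\iint\ip{\nabla\fhi(x-y)}{v(x)-\bar v}f_1(y)\,d\mu\,d\mu\lesssim Q(f)+Q(f)^{1/2}\norm{f_1}_2. \]
Hence $\norm{f_1}_2^2\lesssim Q(f)$.
So for a suitable $\gamma$, the number $Q(f)$ is at least $\gamma$ times the squared distance from $f$ to the span of the $s_a$.
By density this holds for all $f$ of mean zero, and the proposition follows.
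\end{proof}

\section{Sampling the measure}\label{section:sampling}
Let $H:=\one^\perp\subset\R^N$, and let $P$ be the orthogonal projection onto $H$.
Given $y_1,\dots,y_N\in\R^k$, write
\[ \Phi:=\bigl(\fhi(y_i-y_j)\bigr)_{i,j}\quad\text{and}\quad\fhi_z:=\bigl(\fhi(z-y_i)-\fhi(z)\bigr)_i\in\R^N. \]
To pass from the integral operator to a matrix we split the kernel into a part of finite rank and a small remainder, as Koltchinskii and Gin\'e \cite{KG} do.

\begin{proposition}\label{prop:sample}
Let $N$ be large and $\eta:=N^{-1/12}$.
There are points $y_1,\dots,y_N\in\R^k$, an $N\times k$ matrix $U$ with orthonormal columns in $H$, and a symmetric operator $B$ on $H$, such that
\begin{enumerate}
\item $\frac1N\sum_i(1+\abs{y_i})^{4q}\lesssim1$ and $\frac1N\sum_is(y_i)=O(\eta)$;
\item $-\frac1NP\Phi P=UU^\Tr+B+O(\eta)$ on $H$, where $BU=0$ and all eigenvalues of $B$ are at most $1-\gamma$;
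\item $N^{-1/2}U^\Tr\fhi_z=-s(z)+O(\eta\,\omega(z))$ whenever $\abs{z}\leq N^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose the $y_i$ independently according to $\mu$.
We bound the expectations of five non-negative random variables.
By Markov's inequality there is a sample for which each is at most six times its expectation.
The first variable is $\frac1N\sum_i(1+\abs{y_i})^{4q}$, whose expectation is $O(1)$.

The kernel
\[ \kappa(x,y):=-\fhi(x-y)+W(x)+W(y)-\int W\,d\mu \]
has $L^4(\mu\otimes\mu)$-norm $O(1)$.
It defines a compact symmetric operator that annihilates constants and has the same quadratic form as $-\fhi(x-y)$ on functions of mean zero.
Let $\delta:=N^{-1/6}$.
Let $f_1,\dots,f_T$ be orthonormal eigenfunctions for all the eigenvalues $\lambda_t$ with $\abs{\lambda_t}\geq\delta$.
By \eqref{eq:modes} and Proposition~\ref{prop:gap} we may take $f_t=s_t$ and $\lambda_t=1$ for $t\leq k$, and then $\lambda_t\leq1-\gamma$ for $t>k$.
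Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{t=1}^T\lambda_t^2f_t(x)^2\leq h(x):=\int\kappa(x,y)^2\,d\mu(y),\qquad\int h^2\,d\mu\lesssim1.
\end{equation}
Put $\kappa_0(x,y):=\sum_t\lambda_tf_t(x)f_t(y)$ and $\kappa_1:=\kappa-\kappa_0$.
By \eqref{eq:bessel}, $\abs{\kappa_0(x,y)}\leq\delta^{-1}\sqrt{h(x)h(y)}$.
So the $L^4$-norm of $\kappa_1$ and the $L^2$-norm of $x\mapsto\kappa_1(x,x)$ are both $O(1/\delta)$.

Split the matrix $(\kappa_1(y_i,y_j)/N)$ into its diagonal part $K_1$ and its off-diagonal part $K_2$.
Then $\E\norm{K_1}_{\mathrm{HS}}^2\lesssim1/(N\delta^2)$.
Expand $\tr K_2^4$ as a sum over closed walks of length four.
The walks with four distinct vertices contribute, in expectation, at most the sum of the fourth powers of the eigenvalues of $\kappa_1$, which is $O(\delta^2)$.
There are at most $2N^3$ other walks, and to these we apply H\"older's inequality.
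Thus
\[ \E\tr K_2^4\lesssim\delta^2+\frac1{N\delta^4}\lesssim N^{-1/3}. \]
For the chosen sample, therefore, $\norm{K_1}+\norm{K_2}\lesssim\eta$.

Next let $f_0:=1$.
Since $f_0,\dots,f_T$ are orthonormal, \eqref{eq:bessel} gives
\[ \E\sum_{t,t'=0}^T\Bigl(\frac1N\sum_if_t(y_i)f_{t'}(y_i)-\delta_{tt'}\Bigr)^2\leq\frac1N\int\Bigl(\sum_{t=0}^Tf_t^2\Bigr)^2d\mu\lesssim N^{-1/3}. \]
For the chosen sample this gives the second part of (1).
It also shows that the $N\times T$ matrix $F:=(N^{-1/2}f_t(y_i))$, $1\leq t\leq T$, satisfies $F^\Tr F=I+O(\eta)$ and $PF=F+O(\eta)$.
Hence $G:=PF(F^\Tr PF)^{-1/2}$ has orthonormal columns in $H$, and $G=F+O(\eta)$.
Let $\Lambda:=\operatorname{diag}(\lambda_1,\dots,\lambda_T)$, so that $\norm{\Lambda}\lesssim1$.
Then
\[ -\tfrac1NP\Phi P=P(F\Lambda F^\Tr+K_1+K_2)P=G\Lambda G^\Tr+O(\eta). \]
So (2) holds if $U$ consists of the first $k$ columns of $G$ and $B:=G\Lambda G^\Tr-UU^\Tr$.

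Finally, consider the functions $g_z(y):=s(y)(\fhi(z-y)-\fhi(z))/\omega(z)$.
By \eqref{eq:modes}, $g_z$ has mean $-s(z)/\omega(z)$.
Both $\abs{g_z(y)}$ and its Lipschitz constant in $z$ are $O((1+\abs{y})^{2q})$, and this bound has $L^2(\mu)$-norm $O(1)$.
The ball $\abs{z}\leq N^2$ has a $(1/N)$-net of at most $(3N^3)^k$ points.
Apply symmetrisation and the maximal inequality for finitely many Rademacher sums to the coordinates of $g_z$ on this net, and use the Lipschitz bound off the net.
This gives
\[ \E\sup_{\abs{z}\leq N^2}\Bigl|\frac1N\sum_ig_z(y_i)+\frac{s(z)}{\omega(z)}\Bigr|\lesssim\sqrt{\frac{\log N}{N}}\lesssim\eta. \]
By \eqref{eq:increment} and (1) we have $N^{-1/2}\abs{\fhi_z}\lesssim\omega(z)$.
Since $U$ differs by $O(\eta)$ from the matrix $(N^{-1/2}s_a(y_i))$, statement (3) follows.
\end{proof}

\section{From approximate to exact multiplicity}\label{section:exact}
In this section we prove Theorem~\ref{thm:main}.
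Let $n$ be large, and set
\[ \epsi:=n^{-1/(24q)},\qquad\ell:=\lceil n\sqrt{\epsi}\,\rceil,\qquad N:=n+1-k(\ell-1). \]
Then $\ell\geq2$, $n/2\leq N\leq n$ and $\eta=N^{-1/12}\lesssim\epsi^2$.
Fix $y_1,\dots,y_N$, $U$ and $B$ as in Proposition~\ref{prop:sample}.
Define $\tau>0$ and, for $\tau\norm{y}\leq1$, a function $\psi$ by
\[ \tau^q:=\frac{q(1-\epsi)}{2N},\qquad\psi(y):=1-\bigl(1-\tau^q\fhi(y)\bigr)^{2/q}. \]
Two points $(x,\tau y)$ and $(x',\tau y')$ of $X=\ell_2^n\oplus_qY$ are at distance $1$ if and only if $\tau\norm{y-y'}\leq1$ and $\abs{x-x'}^2=1-\psi(y-y')$.

Say that a finite list $(u_i)$ in $\R^k$, possibly with repetitions, \emph{lifts} if there are $x_i\in\R^n$ such that the points $(x_i,\tau u_i)$ have all mutual distances equal to $1$.
By Schoenberg's criterion \cite{Schoenberg}, a symmetric matrix $D$ with zero diagonal is the matrix of squared distances of points of $\ell_2^n$ if and only if the form $-\ip{Dv}{v}$ on $\one^\perp$ is positive semidefinite of rank at most $n$.
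Thus, provided that all $\psi(u_i-u_j)$ are defined, the list lifts if and only if the form
\begin{equation}\label{eq:form}
\sum_iv_i^2+\sum_{i,j}\psi(u_i-u_j)v_iv_j\quad\text{on the hyperplane }\sum_iv_i=0
\end{equation}
is positive semidefinite of rank at most $n$.

Let $S:=\{y_1,\dots,y_N\}\cup\{y:\abs{y}\leq4k\}$.
By Proposition~\ref{prop:sample}(1),
\begin{equation}\label{eq:small}
\tau\norm{y}\lesssim N^{-3/(4q)}\lesssim\epsi\quad\text{for all $y\in S$.}
\end{equation}
Let $\Psi:=(\psi(y_i-y_j))_{i,j}$.
The form \eqref{eq:form} for the list $y_1,\dots,y_N$ is represented by the operator $M:=I+P\Psi P$ on $H$.

\begin{lemma}\label{lemma:M}
The operator $M$ is positive definite, and $M^{-1}=\epsi^{-1}UU^\Tr+O(1)$.
\end{lemma}
\begin{proof}
By Taylor's theorem, $\Psi_{ij}=\frac{1-\epsi}{N}\Phi_{ij}+O(\Phi_{ij}^2/N^2)$.
By Proposition~\ref{prop:sample}(1), the errors form a matrix of Hilbert--Schmidt norm $O(1/N)$.
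Hence $M=M_0+O(\epsi^2)$, where $M_0:=I-(1-\epsi)(UU^\Tr+B)$.
The operator $M_0$ equals $\epsi I$ on the range of $U$, and its other eigenvalues are at least $\gamma\geq\epsi$.
It follows that all eigenvalues of $M$ are at least $\epsi/2$, that $M_0^{-1}=\epsi^{-1}UU^\Tr+O(1)$, and that $M^{-1}-M_0^{-1}=M^{-1}(M_0-M)M_0^{-1}=O(1)$.
\end{proof}

Call $z\in\R^k$ \emph{admissible} if $\tau^q\fhi(z)\leq1-3^{-q}$.
An admissible point satisfies $\abs{z}\leq N^2$.
By \eqref{eq:small} every point of $S$ is admissible, and $\tau^q\fhi(z-y)\leq1-4^{-q}$ for all admissible $z$ and all $y\in S$.
For admissible $z$ let $\psi_z:=(\psi(z-y_i))_i\in\R^N$, and let $\bar\psi(z)$ be the mean of its coordinates.
For admissible $z,z'$ with $\tau\norm{z-z'}\leq1$ define
\begin{align*}
b(z)&:=P\psi_z-\frac1N\sum_jP\psi_{y_j},\\
c(z,z')&:=\psi(z-z')-\bar\psi(z)-\bar\psi(z')+\frac1N\sum_j\bar\psi(y_j)+\frac1N,\\
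R(z,z')&:=\ip{M^{-1}b(z)}{b(z')}-c(z,z').
\end{align*}
The function $R$ is symmetric and continuous.
It decides which points can be appended to the sample.

\begin{lemma}\label{lemma:schur}
Let $z_1,\dots,z_t$ be admissible, with $\tau\norm{z_i-z_j}\leq1$ for all $i,j$.
The list $y_1,\dots,y_N,z_1,\dots,z_t$ lifts if and only if the $t\times t$ matrix $I-(R(z_i,z_j))_{i,j}$ is positive semidefinite of rank at most $k(\ell-1)$.
\end{lemma}
\begin{proof}
A vector in $\R^{N+t}$ with sum zero can be written uniquely as $\bigl(v-\frac1N(\sum_jw_j)\one,\,w\bigr)$ with $v\in H$ and $w\in\R^t$.
Put $b_w:=\sum_jw_jb(z_j)$.
On expanding, the form \eqref{eq:form} becomes
\begin{multline*}
\ip{Mv}{v}+2\ip{b_w}{v}+\abs{w}^2+\sum_{i,j}c(z_i,z_j)w_iw_j\\
=\bigl|M^{1/2}v+M^{-1/2}b_w\bigr|^2+\abs{w}^2-\sum_{i,j}R(z_i,z_j)w_iw_j.
\end{multline*}
Take $M^{1/2}v+M^{-1/2}b_w\in H$ as a new variable.
It contributes $N-1$ positive squares, and $n-(N-1)=k(\ell-1)$.
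\end{proof}

Because $M$ is almost singular exactly in the $k$ translation directions, $R$ is almost an inner product, whatever the norm of $Y$ may be.
For admissible $z$ let $\theta(z):=(1-\tau^q\fhi(z))^{2/q-1}$.
This lies between two positive constants depending only on $q$, and $\theta(y)=1+O(\epsi)$ for $y\in S$.

\begin{lemma}\label{lemma:R}
If $z$ is admissible and $\abs{z'}\leq4k$, then
\[ N\epsi\,R(z,z')=\theta(z)\ip{s(z)}{s(z')}+O(\epsi\,\omega(z)). \]
\end{lemma}
\begin{proof}
The function $t\mapsto1-(1-t)^{2/q}$ has a Lipschitz derivative on $[0,1-4^{-q}]$.
By the mean value theorem and \eqref{eq:small},
\begin{equation}\label{eq:mvt}
\psi(z-y)-\psi(z)=\frac{\theta(z)+O(\epsi)}{N}\bigl(\fhi(z-y)-\fhi(z)\bigr)\quad\text{for all $y\in S$.}
\end{equation}
Recall that $N^{-1/2}\abs{\fhi_z}\lesssim\omega(z)$.
Since $P\one=0$, it follows from \eqref{eq:mvt} and Proposition~\ref{prop:sample}(3) that
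\[ \sqrt N\,\abs{P\psi_z}\lesssim\omega(z)\quad\text{and}\quad\sqrt N\,U^\Tr P\psi_z=-\theta(z)s(z)+O(\epsi\,\omega(z)). \]
Apply this to $z=y_j$ and average over $j$.
By Proposition~\ref{prop:sample}(1), the average of the vectors $\sqrt N\,P\psi_{y_j}$ is $O(1)$, and its image under $U^\Tr$ is $O(\epsi)$.
Therefore
\[ \sqrt N\,\abs{b(z)}\lesssim\omega(z)\quad\text{and}\quad\sqrt N\,U^\Tr b(z)=-\theta(z)s(z)+O(\epsi\,\omega(z)). \]
The same estimates hold for $z'$, where $\omega(z')\lesssim1$ and $\theta(z')=1+O(\epsi)$.
By Lemma~\ref{lemma:M} and \eqref{eq:ssize},
\[ N\epsi\,\ip{M^{-1}b(z)}{b(z')}=\theta(z)\ip{s(z)}{s(z')}+O(\epsi\,\omega(z)). \]
It remains to check that $c(z,z')=O(\omega(z)/N)$.
By \eqref{eq:mvt} and \eqref{eq:increment}, both $\psi(z-z')$ and $\bar\psi(z)$ equal $\psi(z)+O(\omega(z)/N)$.
The other three terms of $c(z,z')$ are $O(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
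Let $r:=(N\epsi/\ell)^{1/2}$, so that $\frac14\sqrt{\epsi}\leq r^2\leq\sqrt{\epsi}$.
As $n$ is large, $2r\leq r_0$.
Let $\mathcal{A}$ be the set of symmetric $k\times k$ matrices $A$ with $\norm{A}\leq1/2$.
For $A\in\mathcal{A}$ use Lemma~\ref{lemma:inverse} to define
\[ z_a(A):=\zeta\bigl(r(I+A)^{1/2}e_a\bigr),\qquad a=1,\dots,k, \]
where $e_1,\dots,e_k$ is the standard basis of $\R^k$.
Then $\abs{z_a(A)}\leq4k$, and Lemma~\ref{lemma:R} gives
\[ \ell\,R(z_a(A),z_{a'}(A))=(I+A)_{aa'}+O(\epsi/r^2)=(I+A)_{aa'}+O(\sqrt{\epsi}). \]
Consequently the continuous map
\[ A\mapsto I+A-\bigl(\ell\,R(z_a(A),z_{a'}(A))\bigr)_{a,a'} \]
sends $\mathcal{A}$ into itself.
Let $A$ be a fixed point, which exists by Brouwer's theorem, and write $z_a:=z_a(A)$.
Then $R(z_a,z_a)=1/\ell$, and $R(z_a,z_{a'})=0$ for $a\neq a'$.

Append $\ell$ copies of each $z_a$ to the list $y_1,\dots,y_N$.
The matrix of Lemma~\ref{lemma:schur} is block diagonal, with $k$ blocks equal to the $\ell\times\ell$ matrix $I-\frac1\ell\one\one^\Tr$.
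It is positive semidefinite of rank exactly $k(\ell-1)$.
So the list lifts to an equilateral set in $X$ of size $N+k\ell=n+k+1$.

We show that this set is maximal.
Suppose that $(x,\tau z)$ is at distance $1$ from all its points.
Two of the points lying over $z_1$ have Euclidean components at distance $1$, so $x$ is at distance at least $1/2$ from one of these components.
Hence $\tau^q\fhi(z-z_1)\leq1-2^{-q}$, and $z$ is admissible by \eqref{eq:small}.
By Lemma~\ref{lemma:schur}, the block diagonal matrix above stays positive semidefinite and keeps its rank when the row and column of $z$ are added.

The quadratic form of the enlarged matrix vanishes on the indicator vector of each of the $k$ blocks.
These vectors therefore lie in its kernel, which means that
\[ R(z,z_a)=0\quad\text{for $a=1,\dots,k$.} \]
Thus the new row vanishes off the diagonal.
Since the rank has not increased, $R(z,z)=1$.

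On the other hand, $s(z_a)=r(I+A)^{1/2}e_a$ and $\norm{A}\leq1/2$.
So the equations $R(z,z_a)=0$ and Lemma~\ref{lemma:R} give
\[ \abs{s(z)}\lesssim\frac{\epsi}{r}\,\omega(z)\lesssim\epsi^{3/4}\omega(z). \]
As $n$ is large, \eqref{eq:ssize} forces $\abs{z}<4k$.
Lemma~\ref{lemma:R} now applies with $z'=z$, and shows that $R(z,z)=O(1/(N\epsi))$.
This is less than $1$ for large $n$, a contradiction.
\end{proof}

\section{A construction with finite fields}\label{section:fields}
Equilateral sets were built from Hadamard matrices in \cite{Swanepoel2004,SV2013}.
For a general absolute norm we let a topological argument choose the columns and their weights, following the configuration space method described in \cite{Matousek}.
We need Dold's theorem \cite{Dold}: for a non-trivial finite group $G$, there is no equivariant map from a $j$-connected $G$-complex to a free $G$-complex of dimension at most $j$.

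\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
Let $\F$ be the field with $\dim_\R X+1$ elements, that is, $p+1$ elements in case (1) and $2p+1$ in case (2).
In both cases the group $G:=\F^*/\{\pm1\}$ has order $p$.
Fix a non-trivial additive character $\chi$ of $\F$.
It is real-valued in case (1).
Since $\abs{1-\chi(-u)}=\abs{1-\chi(u)}$, this expression makes sense for $u\in G$.

Let $K$ be the join of $p$ copies of the discrete set $G$.
Its points are the formal sums $\xi=t_1c_1\oplus\dots\oplus t_pc_p$ with $c_a\in G$, $t_a\geq0$ and $\sum_at_a=1$.
The complex $K$ is $(p-2)$-connected, and $G$ acts on it by multiplying all the $c_a$.
Define a continuous map $D\colon K\to\R^G$ by
\[ D_u(\xi):=\bigl\|\bigl(t_1\abs{1-\chi(c_1u)},\dots,t_p\abs{1-\chi(c_pu)}\bigr)\bigr\|,\qquad u\in G. \]
It is equivariant, since $D_u(c\xi)=D_{cu}(\xi)$.

Suppose that $D(\xi)$ is never a multiple of $\one$.
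Projecting onto $\one^\perp$ and normalising, we get an equivariant map from $K$ to a sphere of dimension $p-2$.
The action on this sphere is free because $p$ is prime, which contradicts Dold's theorem.
So for some $\xi$ all the numbers $D_u(\xi)$ have a common value $\lambda$.
Some $t_a$ is positive and $\chi$ is non-trivial, so $\lambda>0$.

Choose representatives of the $c_a$ in $\F^*$, and set
\[ x_g:=\bigl(t_1\chi(c_1g),\dots,t_p\chi(c_pg)\bigr)\in X,\qquad g\in\F. \]
For $g\neq h$, the $a$th coordinate of $x_g-x_h$ has modulus $t_a\abs{1-\chi(c_a(g-h))}$.
The norm is absolute, so $\norm{x_g-x_h}=D_{g-h}(\xi)=\lambda$.
The $x_g$ therefore form an equilateral set of $\abs{\F}$ points.
\end{proof}

\end{document}
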